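# Elliptic finite-gap potentials and marked partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and count the spectral curves of all elliptic finite-gap potentials of the Schrödinger operator, in every degree $n$ and genus $g$. For fixed $n$, on all but finitely many elliptic curves, these spectral curves are smooth and their number is MacMahon's divisor sum $a_g(n)$. Counted with multiplicity, their number is $a_g(n)$ on every elliptic curve. We refine the count by Treibich–Verdier type. We show that even potentials with prescribed exponents at the half-periods are counted by six-coloured partitions, which proves a conjecture of Treibich after a necessary correction. On every rectangular lattice, the spectra of real smooth elliptic finite-gap potentials of degree $n$ are in bijection with the partitions of $n$.

## 1. Introduction

Let $\tau$ lie in the upper half-plane $\mathbb H$, and put $\Lambda=\mathbb Z+\mathbb Z\tau$ and $X=\mathbb C/\Lambda$. A potential $u$ is *finite-gap* if $-\partial_x^2+u$ commutes with a differential operator of odd order. It then has a monic *spectral polynomial* $Q(\lambda)$ of degree $2g+1$ and a spectral curve $y^2=-Q(\lambda)$. We call $g$ its genus.

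Up to an additive constant, a non-constant $\Lambda$-periodic finite-gap potential has the form
$$u_D(x)=2\sum_{i=1}^n\wp(x-x_i),\qquad D=x_1+\dots+x_n\in\operatorname{Sym}^nX .$$
We call $n$ its *degree*. The $x_i$ may coincide, and $u_D$ may have periods outside $\Lambda$.

Let $\mathcal L_n(\tau)$ be the set of $D$ for which $u_D$ is finite-gap. It is the closure of the Airault–McKean–Moser locus [AMM, TV1, CKL]. Let $\mathcal M_{g,n}(\tau)$ be the set of spectral polynomials of genus $g$ of these potentials. Through the Hermite–Krichever Ansatz [K], each spectral curve covers $X$ and gives a reduction of hyperelliptic integrals to elliptic ones. Takemura [Ta] worked this out for the potentials $\sum_i\alpha_i(\alpha_i+1)\wp(x-\omega_i)$, where
$$\omega_0=0,\quad \omega_1=\tfrac12,\quad \omega_2=\tfrac{1+\tau}2,\quad \omega_3=\tfrac\tau2 .$$
The problem of determining all elliptic finite-gap potentials goes back to [AMM].

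### Previous results

Gesztesy and Weikard [GW] characterized $\mathcal L_n(\tau)$ by a system of equations on the poles. Treibich and Verdier proved that there are finitely many spectral curves and finitely many even potentials of each degree, and that $\mathcal L_n(\tau)$ is a union of compactified Jacobians ([TV1]; see [T2, §1]).

They also attached to each curve a type $\mu\in\mathbb Z_{\ge0}^4$ and an integer $d\ge0$ with $2n+1=\sum\mu_i^2+4d$. The curves were enumerated for $d=0$ in [TV2], for $d=1$ in [T1], and for $d=2$ on a generic elliptic curve in [T2]. The corresponding numbers of even potentials are $1$, $6$ and $27$. Chou, Wang and Wu [CWW] recently extended the count $27$, with multiplicities, to every elliptic curve. For general $d$, both existence and enumeration are posed as open problems in [T2].

### New results

A *marked partition* of $n$ of genus $g$ consists of integers
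$$0<k_1<\dots<k_g,\qquad m_j\ge1,\qquad 0\le r_j<m_j,\qquad \sum_j k_jm_j=n .$$
Their number $a_g(n)$ is MacMahon's generalized divisor sum [Mac]:
$$\sum_{g,n}a_g(n)\,t^gz^n=\prod_{k\ge1}\Big(1+\frac{t\,z^k}{(1-z^k)^2}\Big).$$

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $a_1(n)$ | 1 | 3 | 4 | 7 | 6 | 12 | 8 | 15 | 13 | 18 |
| $a_2(n)$ | 0 | 0 | 1 | 3 | 9 | 15 | 30 | 45 | 67 | 99 |
| $a_3(n)$ | 0 | 0 | 0 | 0 | 0 | 1 | 3 | 9 | 22 | 42 |

Throughout, "generic $\tau$" means that $j(\tau)$ lies outside a finite set depending only on $n$.

**Theorem 1.** Let $n\ge1$.

(a) For generic $\tau$, the set $\mathcal M_{g,n}(\tau)$ has exactly $a_g(n)$ elements, and all of them have simple roots. The irreducible components of $\mathcal L_n(\tau)$ are disjoint, and exactly $a_g(n)$ of them have dimension $g$.

(b) For $\operatorname{Im}\tau$ large, $\mathcal M_{g,n}(\tau)$ is in bijection with the marked partitions of $n$ of genus $g$. The polynomial $Q$ labelled by $(k,m,r)$ is holomorphic in $\tau$. As $\operatorname{Im}\tau\to\infty$,
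$$Q\big(\lambda-\tfrac{2\pi^2n}{3}\big)\to\lambda\prod_j(\lambda-\pi^2k_j^2)^2 .$$
The squared difference of its $j$-th pair of roots is asymptotic to $C_j\,e^{2\pi i(k_j\tau-r_j)/m_j}$, where $C_j\ne0$ depends only on $(k,m)$.

(c) The set $\mathcal M_{g,n}=\{(\tau,Q):Q\in\mathcal M_{g,n}(\tau)\}$ is a closed analytic curve and a branched covering of $\mathbb H$ of degree $a_g(n)$. Hence, for every $\tau$, all spectral polynomials arise from (b) by analytic continuation. Their number, counted with the local degrees of this covering as multiplicities, is $a_g(n)$.

At a root of $Q$, the Bloch eigenfunction is multiplied under $\Lambda$ by a character $\Lambda\to\{\pm1\}$. Let $\chi_0$ be the trivial character. For $i=1,2,3$, let $\chi_i$ be the non-trivial character with $\chi_i(2\omega_i)=1$. The *type* $\mu$ is defined by letting $\mu_i$ be the number of roots, with multiplicity, whose character is $\chi_i$. For an integer $l\ge0$ put
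$$\Theta_l(q)=1+\sum_{j\ge1}(-1)^j\,\frac{l+2j}{l+j}\binom{l+j}{j}q^{j(l+j)} .$$

**Theorem 2.** Every type satisfies $\mu_0+1\equiv\mu_1\equiv\mu_2\equiv\mu_3 \pmod 2$ and $2n+1=\sum\mu_i^2+4d$ for an integer $d\ge0$. For such $(\mu,d)$ with $n\geq 1$, and for every $\tau$, the number of spectral polynomials of type $\mu$ and degree $n$, counted with multiplicity, is the coefficient of $q^d$ in
$$\frac{\Theta_{\mu_0}(q)\Theta_{\mu_1}(q)\Theta_{\mu_2}(q)\Theta_{\mu_3}(q)}{\prod_{k\ge1}(1-q^k)^6}.$$
This number is zero exactly when $\mu=(\mu_0,0,0,0)$ and either $\mu_0=1$ or $d$ is odd.

For $d=2$ the coefficient is $27-14I_0+2I_0^2-3I_1$, where $I_l=\#\{i:\mu_i=l\}$. This is the formula obtained in [T2] by a different method.

An even potential has *exponents* $\alpha\in\mathbb Z_{\ge0}^4$ if its principal part at $\omega_i$ is $\alpha_i(\alpha_i+1)(x-\omega_i)^{-2}$. Define
$$\sum_{d\ge0}\mathfrak p(d)q^d=\prod_{k\ge1}(1-q^k)^{-6}=1+6q+27q^2+98q^3+315q^4+\cdots .$$

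**Theorem 3.** Let $n=\frac12\sum\alpha_i(\alpha_i+1)+2d\geq 1$ with $d\ge 0$. For generic $\tau$ there are exactly $\mathfrak p(d)$ even finite-gap potentials $u_D$ of degree $n$ with exponents $\alpha$. For arbitrary $\tau$, these potentials are exactly the limits of the generic ones. In particular there is at least one, and there are at most $\mathfrak p(d)$.

Treibich [T2] conjectured that the count is independent of $\alpha$. His formulation allows only poles with coefficient $2$ away from the half-periods. With that restriction the conjecture fails at $d=3$ (see §6). Theorem 3 shows that it is true when all poles are allowed.

**Theorem 4.** Let $\tau\in i\mathbb R_{>0}$ be arbitrary. Consider the finite-gap potentials $u_D$ of degree $n$ that are real and smooth on $\mathbb R$. Their spectra in $L^2(\mathbb R)$ are in bijection with the partitions of $n$. If the distinct parts of the partition are $k_1<\dots<k_g$, then the open gaps of the Hill operator of period $1$ are exactly those numbered $k_1,\dots,k_g$.

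The proofs have two main steps. We first show that spectral curves neither appear nor disappear as $\tau$ varies, and that they are generically smooth. We then find all of them near $\tau=i\infty$.

Generic smoothness comes from a Jacobian identity, which extends to all elliptic finite-gap potentials the "universal law" of Chen and Lin [CL] for the Darboux–Treibich–Verdier potentials. MacMahon's series and their theta identities also occur in Rose's count of hyperelliptic curves on abelian surfaces [R, AR]. We do not use that count.

## 2. Preliminaries

### 2.1. The Jacobi–Mumford matrices

Products of two solutions of $\psi''=(u-\lambda)\psi$ satisfy
$$\Xi'''=4(u-\lambda)\Xi'+2u'\Xi. \tag{1}$$
A holomorphic germ $u$ is finite-gap if and only if (1) has a solution
$$\Xi=\lambda^g+f_1(x)\lambda^{g-1}+\dots+f_g(x).$$
The leading coefficient of any solution that is polynomial in $\lambda$ is constant. So the monic solution of least degree is unique, and every polynomial solution is its product with a polynomial in $\lambda$. We write $\Xi$ for this minimal solution. Its degree is the genus, and
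$$Q(\lambda)=(\lambda-u)\Xi^2+\tfrac12\Xi\Xi''-\tfrac14\Xi'^2. \tag{2}$$
Comparing coefficients in (2) expresses each $f_j$ as a universal polynomial in $u$, its derivatives and the coefficients of $Q$.

Put
$$W=\begin{pmatrix}-\Xi'/2&\Xi\\(u-\lambda)\Xi-\Xi''/2&\Xi'/2\end{pmatrix}.$$
Then $\det W=Q$, and (1) is equivalent to
$$W'=\Big[\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix},W\Big]. \tag{3}$$
Minimality of $\Xi$ means that $W(x,\lambda)\neq0$ for every $\lambda$.

Let $\mathcal P$ be the set of matrices $\begin{pmatrix}F&G\\H&-F\end{pmatrix}$ with the following properties: $F,G,H\in\mathbb C[\lambda]$ have no common root, $\deg F<g$, and $G$ and $-H$ are monic of degrees $g$ and $g+1$. It is Zariski open in $\mathbb C^{3g+1}$.

Define $u$ to be the coefficient of $\lambda^g$ in $H+\lambda G$. Then (3) is a polynomial vector field on $\mathcal P$ that preserves $\det$. Its initial values at $x=0$ correspond bijectively to the finite-gap germs of genus $g$ at $0$ (compare [Mu]).

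**Lemma 5.** The map $\det$ from $\mathcal P$ to the monic polynomials of degree $2g+1$ is a surjective submersion. Its fibres have dimension $g$.

*Proof.* Given $Q$, choose $G$ with simple roots that are not roots of $Q$. Choose $F$ with $F^2=-Q$ at those roots, and put $H=-(Q+F^2)/G$. This proves surjectivity.

At any point of $\mathcal P$, the polynomials $F$ and $H$ generate the unit ideal modulo $G$. So every polynomial of degree at most $2g$ can be written as $2F\dot F+H\dot G+G\dot H$ with $\deg\dot F,\deg\dot G<g$. Then necessarily $\deg\dot H\le g$, so the differential is surjective. ∎

### 2.2. Classical facts

**(A)** [SW, GW, DG] A finite-gap germ extends meromorphically to $\mathbb C$, and all solutions $\psi$ are meromorphic. At each pole, $u=l(l+1)(x-x_0)^{-2}+O(1)$ with $l$ a positive integer. An elliptic function with poles of this form is finite-gap if and only if, at each pole, the Laurent coefficients of orders $1,3,\dots,2l-1$ vanish.

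**(B)** [IM, Mu, SW, BBEIM] Let $Q$ have simple roots $E_0,\dots,E_{2g}$. Let $\Gamma$ be the compact curve $y^2=-Q$, with finite branch points $P_0,\dots,P_{2g}$. Choose a canonical homology basis $\mathfrak a_j,\mathfrak b_j$. Let $A$ be the normalized Abel map based at $\infty$, $B$ the period matrix, and $\theta$ Riemann's theta function.

Near $\infty$ let $\kappa=\sqrt{-\lambda}\sim y/\lambda^g$. Let $\Omega$ be the differential with zero $\mathfrak a$-periods whose only pole is at $\infty$, with $\int^P\Omega=\kappa+O(\kappa^{-1})$. Put $U_j=\frac1{2\pi i}\oint_{\mathfrak b_j}\Omega$.

Then $\theta(xU+Z)\not\equiv0$ for every $Z\in\mathbb C^g$. The potentials with spectral polynomial $Q$ are
$$u_Z=-2\partial_x^2\log\theta(xU+Z)+c(Q),$$
and they are parametrized bijectively by $Z\in\operatorname{Jac}\Gamma=\mathbb C^g/(\mathbb Z^g+B\mathbb Z^g)$. For $P=(\lambda,y)$, the solution whose Cauchy data span the $y$-eigenline of $W$ is
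$$\psi(x,P)=e^{x\int^P\Omega}\,\frac{\theta(A(P)+xU+Z)}{\theta(xU+Z)} .$$

**(C)** [IM, BBEIM] The spectral polynomial of a real smooth periodic finite-gap potential has real roots $E_0<\dots<E_{2g}$, and the spectrum is $\{\lambda\in\mathbb R:Q(\lambda)\ge0\}$. Conversely, for every $Q$ with simple real roots, some $u_Z$ is real and smooth on $\mathbb R$.

For such $Q$ we use the *standard basis*: $\mathfrak a_j$ encircles the gap $[E_{2j-1},E_{2j}]$, and $\mathfrak b_j$ encircles $[E_0,E_{2j-1}]$. Then $B$ is purely imaginary, and with suitable orientations $U_j>0$.

**(D)** [F, Ch. III] Fix $0<k_1<\dots<k_g$ and put
$$Q_{c,\varepsilon}=\lambda\prod_{j=1}^g\big((\lambda-c_j)^2-\varepsilon_j\big),$$
for $(c,\varepsilon)$ in a small polydisc centred at $c_j=\pi^2k_j^2$, $\varepsilon=0$. Transport the standard basis from the region where $c$ is real and all $\varepsilon_j>0$. Then $U$ and the differentials $dA_j$ are holomorphic on the whole polydisc, and
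$$B=\frac1{2\pi i}\operatorname{diag}(\log\varepsilon_j)+B^0(c,\varepsilon)$$
with $B^0$ holomorphic on the whole polydisc. At $\varepsilon=0$,
$$U_j=\frac{\sqrt{c_j}}\pi,\qquad dA_j=\pm\frac1{2\pi i}\,d\log\frac{\sqrt\lambda-\sqrt{c_j}}{\sqrt\lambda+\sqrt{c_j}},$$
with a sign independent of $j$.

### 2.3. Floquet multipliers

Let $u=c+u_D$ be finite-gap of degree $n$. Legendre's relation gives
$$\tau\int_{x_0}^{x_0+1}u\,dx-\int_{x_0}^{x_0+\tau}u\,dx=-4\pi i\,n. \tag{4}$$
The two integrals therefore determine $n$, and then $c$.

For $\gamma\in\Lambda$, let $M_\gamma(\lambda)$ be the transfer matrix from $x_0$ to $x_0+\gamma$. By (A), its half-trace $\Delta_\gamma$ does not depend on $x_0$ or on the path. The matrix $M_\gamma$ commutes with the non-zero traceless matrix $W(x_0,\lambda)$. Hence there is an entire function $h_\gamma(\lambda)$ with
$$M_\gamma=\Delta_\gamma I+h_\gamma W,\qquad \Delta_\gamma^2-1=-h_\gamma^2\,Q. \tag{5}$$
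The multiplier on the $y$-eigenline of $W$ is $e^{p_\gamma}=\Delta_\gamma+h_\gamma y$. At a root $E$ of $Q$, the character used to define the type is $\gamma\mapsto\Delta_\gamma(E)=\pm1$.

Now let $Q$ be any monic polynomial of degree $2g+1$ with simple roots. By (B), a number $\gamma$ is a period of one $u_Z$, or equivalently of all of them, if and only if
$$\gamma U=r+Bm\quad\text{with } r,m\in\mathbb Z^g .$$
In that case the quasi-periodicity of $\theta$ gives
$$\int_{x_0}^{x_0+\gamma}u_Z\,dx=c(Q)\gamma+4\pi i\,m\cdot U,\qquad p_\gamma(P)=\gamma\int^P\Omega-2\pi i\,m\cdot A(P). \tag{6}$$
Both expressions are independent of $Z$. So if $Q\in\mathcal M_{g,n}(\tau)$ has simple roots, then every $u_Z$ is of the form $u_D$ with $D\in\mathcal L_n(\tau)$, and all $u_Z$ have the same type. Also, by (4) and (6),
$$U=k\in\mathbb Z^g\ \text{ and }\ \tau U=r+Bm\quad\Longrightarrow\quad n=k\cdot m. \tag{7}$$

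A path from $\infty$ to $P_\ell$, followed by the reverse of its image under $y\mapsto-y$, is a cycle $\sum_j(e'_j\mathfrak a_j+e''_j\mathfrak b_j)$. Along this path,
$$A(P_\ell)=\tfrac12(e'+Be''),\qquad \int^{P_\ell}\Omega=\pi i\,e''\cdot U,\qquad \Delta_\gamma(E_\ell)=(-1)^{e''\cdot r+e'\cdot m}. \tag{8}$$
Homology modulo $2$ is the group of even sets of branch points modulo complementation. So in the standard basis these cycles are, modulo $2$,
$$P_0:\ \sum_i\mathfrak a_i,\qquad P_{2j-1}:\ \mathfrak b_j+\sum_{i\ge j}\mathfrak a_i,\qquad P_{2j}:\ \mathfrak b_j+\sum_{i>j}\mathfrak a_i. \tag{9}$$

## 3. The family of spectral curves

Fix $g,n\ge1$.

**Lemma 6.** For $\tau$ in a compact subset of $\mathbb H$, the roots of all $Q\in\mathcal M_{g,n}(\tau)$ are uniformly bounded.

*Proof.* Otherwise there are sequences $\tau_s$ and $D_s$, with roots $\lambda_s\to\infty$. We may assume that $\tau_s$ and $D_s$ converge. Choose $x_0$ so that, for large $s$, the segments $[x_0,x_0+1]$ and $[x_0,x_0+\tau_s]$ stay a positive distance from the poles.

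The potentials are uniformly bounded on these segments. With $\kappa_s^2=-\lambda_s$, the usual Volterra estimate gives
$$\Delta_\gamma(\lambda_s)=\cosh(\gamma\kappa_s)+O\big(e^{|\operatorname{Re}\gamma\kappa_s|}/|\kappa_s|\big),\qquad\gamma=1,\tau_s .$$
Since $\lim\tau_s$ is not real, $\max(|\operatorname{Re}\kappa_s|,|\operatorname{Re}\tau_s\kappa_s|)\to\infty$. This contradicts $\Delta_\gamma(\lambda_s)=\pm1$. ∎

Let $V$ be the set of tuples consisting of

- invariants $(g_2,g_3)$ of a smooth Weierstrass cubic,
- $n$ affine points $(\wp(x_i),\wp'(x_i))$ on that cubic, and
- a matrix $W\in\mathcal P$,

such that $u_D$ and the germ generated by $W$ have the same Taylor series at $0$. Each Taylor coefficient gives a polynomial equation, so $V$ is an algebraic variety.

Every potential can be translated so that $0$ is not a pole. Hence the image $S$ of $V$ under $(g_2,g_3,\det W)$ consists of all spectral polynomials of genus $g$ and degree $n$ on all lattices. By Chevalley's theorem, $S$ is constructible. Its fibres over $(g_2,g_3)$ are constructible and bounded, hence **finite**. Both $V$ and $S$ are invariant under rescaling of the lattice.

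**Proposition 7.** For all but finitely many values of $j(\tau)$, every $Q\in\mathcal M_{g,n}(\tau)$ has simple roots.

*Proof.* Suppose not. Then the subvariety of $V$ on which $\det W$ has a multiple root dominates the $(g_2,g_3)$-plane. It therefore has local holomorphic sections near general points.

After rescaling, we obtain a holomorphic family of potentials of genus $g$ with periods $1,\tau$, for $\tau$ in a disc, such that $Q(\lambda;\tau)$ always has a multiple root. Shrink the disc so that the roots are holomorphic in $\tau$ and have constant multiplicities. The functions $\Delta_\gamma$ and $h_\gamma$, for $\gamma=1,\tau$, are holomorphic in $(\lambda,\tau)$.

Away from the roots of $Q$, define $J$ by
$$dp_1\wedge dp_\tau=J(\lambda,\tau)\,d\lambda\wedge d\tau .$$
The function $J$ is single-valued, because the pair $(p_1,p_\tau)$ is defined up to a common sign and additive constants.

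Let $E(\tau)$ be a root of multiplicity $l$, and put $\xi=\lambda-E(\tau)$. Near $\xi=0$ we have $\sinh p_\gamma=h_\gamma y$, and $y$ is $\xi^{l/2}$ times a unit. Since $\operatorname{arcsinh}$ is odd,
$$p_\gamma=\text{const}+\xi^{l/2}\phi_\gamma(\xi,\tau),$$
where the constant lies in $\pi i\mathbb Z$ and $\phi_\gamma$ is holomorphic. As $d\lambda\wedge d\tau=d\xi\wedge d\tau$, we get
$$J=O(\xi^{\,l-1}). \tag{10}$$
In particular $J$ is entire in $\lambda$.

On the $y$-eigenline of $W$ we have $\psi'/\psi=(\frac12\Xi'+y)/\Xi$. So for large $|\lambda|$,
$$p_\gamma=\int_{x_0}^{x_0+\gamma}\frac{y\,dx}{\Xi}=\kappa\big(\gamma+O(1/\lambda)\big),$$
where the error term is holomorphic in $(1/\lambda,\tau)$. Therefore
$$J=\kappa\,\partial_\lambda\kappa+O(1/\lambda)=-\tfrac12+O(1/\lambda).$$
By Liouville's theorem $J\equiv-\frac12$. Now (10) forces $l=1$ for every root, a contradiction. ∎

The number of points in a fibre of $S$ is a constructible, scale-invariant function of $(g_2,g_3)$. So it is constant outside finitely many values of $j$. Call $\tau$ *generic* if it avoids these values and those of Proposition 7. The non-generic $\tau$ form a closed discrete subset of $\mathbb H$.

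**Proposition 8.** The set $\mathcal M_{g,n}$ is closed and analytic, and it is a finite branched covering of $\mathbb H$ (possibly empty). The type depends only on $(\tau,Q)$ and is locally constant on $\mathcal M_{g,n}$.

*Proof.* *Step 1: every potential deforms to all nearby lattices.* Let $u_0$ have spectral polynomial $Q_0\in\mathcal M_{g,n}(\tau_0)$. Translate it so that $[0,1]$ and $[0,\tau_0]$ contain no poles, and let $W_0\in\mathcal P$ be its matrix at $0$.

For $(W,\tau)$ near $(W_0,\tau_0)$, solve (3) along $[0,1]$ and $[0,\tau]$ with initial value $W$. Impose
$$W(1)=W,\qquad W(\tau)=W. \tag{11}$$
The flow preserves $\det$. So by Lemma 5, each of the two conditions amounts locally to $g$ equations. Hence the solution set of (11) has dimension at least $(3g+2)-2g=g+2$ at $(W_0,\tau_0)$.

By (A), each solution is an elliptic potential $c+u_D$. By (4) and continuity, it has degree $n$ and $c$ is small. Thus the solutions with $\tau=\tau_0$ lie in
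$${\det}^{-1}\{Q(\lambda-c):Q\in\mathcal M_{g,n}(\tau_0),\ c\in\mathbb C\},$$
which has dimension $g+1$.

So $\tau$ is non-constant on some irreducible component of the solution set through $(W_0,\tau_0)$. On any neighbourhood of that point it therefore takes all values close enough to $\tau_0$. Subtracting $c$ from the potentials shows that $\mathcal M_{g,n}\to\mathbb H$ is open. In particular, the points over generic $\tau$ are dense in $\mathcal M_{g,n}$.

*Step 2: closedness.* Let $(\tau_s,Q_s)\in\mathcal M_{g,n}$ converge to $(\tau_0,Q_0)$, with $\tau_0\in\mathbb H$. By Step 1 we may assume that the $\tau_s$ are generic. Take any $W_0\in\mathcal P$ over $Q_0$. By Lemma 5 there are $W_s\to W_0$ with $\det W_s=Q_s$.

Since $Q_s$ has simple roots, §2.3 shows that $W_s$ generates a potential $u_{D_s}$ with $D_s\in\mathcal L_n(\tau_s)$. Along a subsequence, $D_s\to D$. The germ generated by $W_0$ is then $u_D$, so $Q_0\in\mathcal M_{g,n}(\tau_0)$.

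The functions $\Delta_1$ and $\Delta_{\tau_s}$ also converge. Hence the type of $u_D$ equals the type of $Q_s$ for large $s$. As $W_0$ and the sequence were arbitrary, the assertion about types follows.

*Step 3: conclusion.* By Step 2 and scaling, the constructible set $S$ is closed over $\{g_2^3\ne27g_3^2\}$. It is therefore Zariski closed there, and $\mathcal M_{g,n}$ is analytic. The projection to $\mathbb H$ is proper by Lemma 6, has finite fibres, and is open by Step 1. So it is a branched covering. ∎

## 4. The cusp: proof of Theorem 1

All $\tau$ in some half-plane $\operatorname{Im}\tau>T$ are generic. Over this half-plane, $\mathcal M_{g,n}$ is a disjoint union of holomorphic sections $Q(\lambda;\tau)$ with simple holomorphic roots. We determine these sections.

**Step 1: the limit of a section.** A potential $u_D$ has at most $n$ poles modulo $\Lambda$. So some horizontal line has distance at least $\operatorname{Im}\tau/(2n)$ from all the poles. We have
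$$\wp(x)=-\frac{\pi^2}3+\sum_{l\in\mathbb Z}\frac{\pi^2}{\sin^2\pi(x+l\tau)}-\sum_{l\ne0}\frac{\pi^2}{\sin^2\pi l\tau}.$$
Hence on that line $v=u_D+2\pi^2n/3$ tends to $0$ as $\operatorname{Im}\tau\to\infty$, uniformly in $D$.

Shift $\lambda$ so that the potential becomes $v$. By (5), every root of $Q$ is a periodic or antiperiodic eigenvalue of $-\partial_x^2+v$ on this line. Since $-\partial_x^2$ is self-adjoint, every root lies within $\sup|v|$ of $\{\pi^2k^2:k\in\mathbb Z_{\ge0}\}$. The roots are continuous in $\tau$, so each converges to one point of this set.

Moreover $\Delta_1^2-1\to-\sin^2\sqrt\lambda$ locally uniformly. The limit has a simple zero at $0$ and a double zero at each $\pi^2k^2$ with $k\ge1$. Apply Hurwitz's theorem to $\Delta_1^2-1=-h_1^2Q$. Exactly one root of $Q$ tends to $0$, and either none or two tend to each $\pi^2k^2$ with $k\ge1$.

So after a further shift, which tends to $0$, the section equals $Q_{c(\tau),\varepsilon(\tau)}$. Here $c_j\to\pi^2k_j^2$ and $0\ne\varepsilon_j\to0$, for some integers $0<k_1<\dots<k_g$.

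**Step 2: the period conditions.** Choose holomorphic branches of $\log\varepsilon_j(\tau)$. Since $1$ and $\tau$ are periods,
$$U=r^\circ+Bm^\circ,\qquad\tau U=r+Bm ,$$
for integer vectors that are constant by continuity.

By (D), $U\to k$ and $\operatorname{Im}B=-\frac1{2\pi}\operatorname{diag}(\log|\varepsilon_j|)+O(1)$. The imaginary part of the first equation forces $m^\circ=0$, and then $U=k$. The imaginary part of the second equation now reads
$$2\pi k_j\operatorname{Im}\tau=-m_j\log|\varepsilon_j|+O(1).$$
Hence every $m_j\ge1$. By (7), $k\cdot m=n$.

**Step 3: solving the conditions.** Fix $k$ and $m$ as above, with $k\cdot m=n$. We must solve
$$U(c,\varepsilon)=k,\qquad\tau k-Bm\in\mathbb Z^g \tag{12}$$
near the centre of the polydisc.

Since $U_j(c,0)=\sqrt{c_j}/\pi$, the first equation has a unique holomorphic solution $c=c(\varepsilon)$. Put
$$w_j=\varepsilon_j\exp\Big(\frac{2\pi i}{m_j}\big(B^0(c(\varepsilon),\varepsilon)\,m\big)_j\Big). \tag{13}$$
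The Jacobian matrix of $\varepsilon\mapsto w$ at $0$ is diagonal and invertible, so the $w_j$ are local coordinates. The second condition in (12) becomes $w_j^{m_j}=e^{2\pi ik_j\tau}$. For large $\operatorname{Im}\tau$, its solutions are exactly
$$w_j=e^{2\pi i(k_j\tau-r_j)/m_j},\qquad0\le r_j<m_j. \tag{14}$$

For each solution, all $\varepsilon_j$ are non-zero. With a suitable choice of the $\log\varepsilon_j$ we have $\tau k=r+Bm$. By §2.3, the potentials $u_Z$ then have periods $1,\tau$ and degree $n$. So exactly one shift of $Q_{c,\varepsilon}$ lies in $\mathcal M_{g,n}(\tau)$.

Different labels give different sections. Indeed, the limit determines $k$, the relation $(\operatorname{Im}\tau)k=(\operatorname{Im}B)m$ determines $m$, and $w$ determines $r$. By Steps 1 and 2, every section occurs. The asymptotics follow from (13) and (14). This proves (b).

Together with Proposition 8, this proves (c). In particular, $\mathcal M_{g,n}$ is empty when $g(g+1)/2>n$. So for fixed $n$, only finitely many values of $j$ have been excluded in all.

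The first sentence of (a) follows. For generic $\tau$ and each $Q$, send $Z$ to the divisor of $\theta(xU+Z)$ on $X$. By (B), this is an injective holomorphic map $\operatorname{Jac}\Gamma\to\operatorname{Sym}^nX$. The images are closed, irreducible, pairwise disjoint and of dimension $g$, and they cover $\mathcal L_n(\tau)$. This completes the proof of (a). ∎

## 5. Types: proof of Theorem 2

By Proposition 8, it suffices to compute types near the cusp. Put $m_{\ge j}=m_j+\dots+m_g$, with $m_{\geq g+1}=0$. By (8) and (9), the characters of the roots of the polynomial labelled $(k,m,r)$ are as follows.

| root | $\chi(1)$ | $\chi(\tau)$ |
|---|---|---|
| $E_0$ | $1$ | $(-1)^{m_{\ge1}}$ |
| $E_{2j-1}$ | $(-1)^{k_j}$ | $(-1)^{r_j+m_{\ge j}}$ |
| $E_{2j}$ | $(-1)^{k_j}$ | $(-1)^{r_j+m_{\ge j+1}}$ |

Let $\Phi=\sum z^n\,t_0^{\mu_0}t_1^{\mu_1}t_2^{\mu_2}t_3^{\mu_3}$, summed over all marked partitions. We include the empty partition, with weight $t_0$.

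For a part $k$, write $(t,t')=(t_0,t_1)$ if $k$ is even and $(t,t')=(t_2,t_3)$ if $k$ is odd. Suppose this part has multiplicity $m$, and sum over its mark. Its pair of roots contributes $m\,tt'$ if $m$ is odd, and $\frac m2(t^2+t'^2)$ if $m$ is even. The root $E_0$ contributes $t_0$ or $t_1$, according as the number of odd $m_j$ is even or odd.

Summing over $m$ gives
$$\Phi=\tfrac12\big(\Psi(t_0,t_1,t_2,t_3)+\Psi(t_0,-t_1,t_2,-t_3)\big),$$
where
$$\Psi=(t_0+t_1)\prod_{k\ge1}\frac{(1-z^{2k})^2+(t^2+t'^2)z^{2k}+tt'z^k(1+z^{2k})}{(1-z^{2k})^2}.$$

Substitute $t_i=v_i+v_i^{-1}$. The $k$-th numerator factors as $\prod_{\pm,\pm}(1+z^kv^{\pm1}v'^{\pm1})$. Also
$$t_0+t_1=\prod_{\xi\in\{v_0v_1,\ v_0/v_1\}}(\xi^{1/2}+\xi^{-1/2}).$$
Jacobi's triple product identity has the two forms
$$(\xi^{1/2}+\xi^{-1/2})\prod_{k\ge1}(1-z^{2k})(1+z^{2k}\xi)(1+z^{2k}\xi^{-1})=\sum_{l\in\mathbb Z+\frac12}\xi^lz^{l^2-1/4},$$
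$$\prod_{k\ge1}(1-z^{2k})(1+z^{2k-1}\xi)(1+z^{2k-1}\xi^{-1})=\sum_{l\in\mathbb Z}\xi^lz^{l^2}.$$

Apply the first to $\xi=v_0v_1^{\pm1}$ and the second to $\xi=v_2v_3^{\pm1}$. Then $\Psi\cdot\prod_k(1-z^{2k})^6$ is the sum of $v^\nu z^{(|\nu|^2-1)/2}$ over $\nu\in\mathbb Z^4$ with $\nu_0+\nu_1$ odd and $\nu_2+\nu_3$ even. Averaging keeps the terms with $\nu_1+\nu_3$ even. Hence
$$\Phi=\frac1{\prod_k(1-z^{2k})^6}\sum_{\substack{\nu\in\mathbb Z^4\\ \nu_0+1\equiv\nu_1\equiv\nu_2\equiv\nu_3\ (2)}}v^\nu z^{(|\nu|^2-1)/2}. \tag{15}$$

For $l\ge1$ and $t=v+v^{-1}$, the Chebyshev expansion is
$$v^l+v^{-l}=\sum_{0\le j\le l/2}(-1)^j\frac l{l-j}\binom{l-j}jt^{l-2j}.$$
Insert this in (15), take the coefficient of $t^\mu$, and put $q=z^2$. This gives the constraints on $(\mu,n)$ and the formula of Theorem 2.

For the vanishing statement, put
$$Y_{\rm o}(t)=t\prod_{k\ge1}\Big(1+\frac{t^2q^{2k}}{(1-q^{2k})^2}\Big),\qquad Y_{\rm e}(t)=\prod_{k\ge1}\Big(1+\frac{t^2q^{2k-1}}{(1-q^{2k-1})^2}\Big).$$
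By the triple product, the sums of $v^lq^{l^2/4}$ over odd and over even $l$ equal $Y_{\rm o}(t)$ and $Y_{\rm e}(t)$, up to factors independent of $t$. So (15) becomes
$$\Phi=Y_{\rm o}(t_0)\prod_{i=1}^3Y_{\rm e}(t_i)+\Big(\sum_{n\text{ odd}}a_1(n)z^n\Big)Y_{\rm e}(t_0)\prod_{i=1}^3Y_{\rm o}(t_i).$$
The two scalar factors are read off from the coefficients of $t_0$ and $t_1t_2t_3$ in the definition of $\Phi$.

All coefficients in this formula are non-negative, and $a_1(n)>0$. For $l\ge1$, the coefficient of $t^{2l}$ in $Y_{\rm e}$ contains exactly the powers $q^{l^2+d}$ with $d\ge0$. The coefficient of $t^{2l+1}$ in $Y_{\rm o}$ contains exactly the powers $q^{l(l+1)+d}$ with $d\ge0$ even. For $l=0$ both coefficients equal $1$. The vanishing statement follows. ∎

## 6. Even potentials: proof of Theorem 3

Let $u$ be an even finite-gap potential with $u=\alpha(\alpha+1)x^{-2}+O(1)$, where $\alpha\in\mathbb Z_{\ge0}$. It has two Frobenius solutions, equal to $x^{-\alpha}$ and $x^{\alpha+1}$ times power series in $x^2$ with constant term $1$. Call the even one $\varphi_+$ and the odd one $\varphi_-$. Since $\Xi$ is even, (2) gives
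$$\Xi=b_+(\lambda)\varphi_+^2+b_-(\lambda)\varphi_-^2,\qquad Q=(2\alpha+1)^2b_+b_- .$$

**Lemma 9.** The $b_\pm$ are polynomials, and $\deg b_--\deg b_+=(-1)^\alpha(2\alpha+1)$.

*Proof.* Equation (1) gives $4f_{j+1}'=4uf_j'+2u'f_j-f_j'''$, with $f_0=1$ and $f_{g+1}=0$. So $f_j=\beta_jx^{-2j}+\text{(higher powers)}$, where
$$\beta_{j+1}=\frac{(2j+1)(\alpha-j)(\alpha+j+1)}{2j+2}\,\beta_j .$$
Thus $g\ge\alpha$ and $\beta_\alpha\ne0$.

The coefficient of $x^{-2\alpha}$ in $\Xi$ is therefore a polynomial of degree $g-\alpha$. It equals $b_+$ if $\alpha$ is even, and $b_-$ if $\alpha$ is odd. The other factor of $Q$ is entire, so it is a polynomial of degree $g+\alpha+1$. ∎

**Generic lattices.** Let $Q\in\mathcal M_{g,n}(\tau)$ have simple roots. Since $u_Z(-x)=u_{-Z}(x)$, the even potentials correspond to the $4^g$ half-periods $Z=\frac12(Z'+BZ'')$.

At a root $E_\ell$, the function $\Xi$ is proportional to $\psi(x,P_\ell)^2$. Let $\delta_\ell=\pm1$ be the parity of $\psi(x,P_\ell)$. It is $+1$ at the roots of $b_-$ and $-1$ at the roots of $b_+$. By Lemma 9,
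$$\sum_\ell\delta_\ell=(-1)^{\alpha_0}(2\alpha_0+1)\equiv1\pmod4 .$$

For a half-period $h=\frac12(h'+Bh'')$, the function $e^{\pi ix\,h''\cdot U}\theta(xU+h)$ has parity $(-1)^{h'\cdot h''}$. Hence (B) and (8) give
$$\delta_\ell=(-1)^{e'\cdot e''+e'\cdot Z''+e''\cdot Z'} .$$
The classes (9) span the homology modulo $2$, so the map $Z\mapsto\delta$ is injective.

Exactly one of $\pm\delta$ has sum congruent to $1$ modulo $4$, so there are $4^g$ such vectors in $\{\pm1\}^{2g+1}$. The even potentials with spectral polynomial $Q$ therefore correspond bijectively to these sign vectors.

If $E_\ell$ has character $\chi$, then the parity of $\psi(x,P_\ell)$ about $\omega_i$ is $\chi(2\omega_i)\delta_\ell$. Let $\nu_j$ be the sum of the $\delta_\ell$ over the roots with character $\chi_j$. Lemma 9, applied at $\omega_i$, gives
$$(-1)^{\alpha_i}(2\alpha_i+1)=\sum_{j=0}^3\chi_j(2\omega_i)\,\nu_j,\qquad i=0,1,2,3. \tag{16}$$

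The map $\alpha_i\mapsto(-1)^{\alpha_i}(2\alpha_i+1)$ is a bijection from $\mathbb Z_{\ge0}$ to $1+4\mathbb Z$. The matrix $(\chi_j(2\omega_i))$ is symmetric, and its square is $4I$. It follows that (16) is a bijection between the $\alpha\in\mathbb Z_{\ge0}^4$ and the vectors $\nu$ in (15) with $\sum\nu_j\equiv1\pmod4$. Under this bijection,
$$|\nu|^2-1=\sum_i\alpha_i(\alpha_i+1).$$

The coefficient of $v^\nu$ in $\prod_j(v_j+v_j^{-1})^{\mu_j}$ counts the sign vectors with the given sums $\nu_j$. So the number of even potentials of degree $n$ with exponents $\alpha$ is the coefficient of $v^\nu z^n$ in $\Phi$. By (15), it is $\mathfrak p(d)$.

**Arbitrary lattices.** We first show that limits keep their exponents. Let $u_s=u_{D_s}$ be even finite-gap potentials of degree $n$ with exponents $\alpha$, with $\tau_s\to\tau_0$ and $D_s\to D$. By Theorem 1 and Lemma 6, we may assume that the genus is constant and that $Q_s$ converges.

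By (2), $\Xi_s$ converges to a monic solution of (1) for $u_D$. So $u_D$ is finite-gap, and the limit is $R(\lambda)\Xi$ for a polynomial $R$.

Fix a regular point $x_0$ of $u_D$ and a closed $\lambda$-disc containing all the roots of the $Q_s$ and of their limit in its interior. Take the solution for $u_s$ with the same Cauchy data at $x_0$ as $\varphi_+$, and keep its even part. Do the same with $\varphi_-$, keeping the odd part.

These solutions converge to $\varphi_\pm$ away from $D$. So for large $s$ they differ from the Frobenius solutions for $u_s$ by non-vanishing holomorphic factors on the disc. In this basis, the two coefficients of $\Xi_s$ converge to $Rb_+$ and $Rb_-$. By Hurwitz's theorem and Lemma 9, $u_D$ has exponent $\alpha_0$ at $0$. The same argument applies at each $\omega_i$.

Conversely, let $u_0$ be an even finite-gap potential at $\tau_0$. Repeat Step 1 of Proposition 8 with a suitable base point $x_0$ in place of $0$. Add to (11) the evenness condition that $W(-x_0)$ is obtained from $W(x_0)$ by $F\mapsto-F$. Both matrices have the same determinant, so this adds $g$ equations.

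The solution set thus has dimension at least $2$. Its part over $\tau_0$ has dimension $1$, because there are only finitely many even finite-gap potentials of degree $n$ up to an additive constant [TV1]. So $u_0$ deforms, as an even potential, to every nearby $\tau$. By the preceding argument, the nearby potentials have the same exponents as $u_0$. ∎

**Treibich's formulation.** Take $d=3$. The potentials in Theorem 3 that are omitted from the count in [T2] are
$$\sum_i\alpha_i(\alpha_i+1)\wp(x-\omega_i)+6\wp(x-\rho)+6\wp(x+\rho),\qquad2\rho\notin\Lambda .$$
We apply (A), using $\wp'''=12\wp\wp'$.

- For $\alpha=(0,0,0,0)$, the condition is $\wp'(2\rho)=0$. There are six such pairs $\pm\rho$.
- For $\alpha=(1,0,0,0)$, the conditions are $\wp'(\rho)+3\wp'(2\rho)=0$ and $\wp(\rho)\wp'(\rho)+3\wp(2\rho)\wp'(2\rho)=0$. They force $\wp(2\rho)=\wp(\rho)$, so $3\rho\in\Lambda$. The first equation then gives $\wp'(\rho)=0$, which is impossible.

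So the generic restricted counts are $92$ and $98$, and they do depend on $\alpha$.

## 7. Real potentials: proof of Theorem 4

Let $\mathcal R\subset\mathcal M_{g,n}$ be the set of $(\tau,Q)$ such that $\tau\in i\mathbb R_{>0}$ and $Q$ has simple real roots. By (C), its fibres are the spectra we want to count. We show that $\mathcal R\to i\mathbb R_{>0}$ is a covering map.

Use the standard basis at a point of $\mathcal R$. Since $U$ is real and $B$ is imaginary, the period conditions read $U=k$ and $\tau k=Bm$. Write
$$dp_\gamma=K_\gamma(\lambda)\,\frac{d\lambda}y,\qquad\gamma=1,\tau,$$
where $K_\gamma$ has degree $g$ and leading coefficient $-\gamma/2$.

By (6), $dp_1$ has zero $\mathfrak a$-periods and $dp_\tau$ has zero $\mathfrak b$-periods. So $dp_1$ integrates to zero over each of the $g$ gaps, and $dp_\tau$ integrates to zero over each of the $g$ bounded bands. Either condition determines the differential uniquely, so $K_1$ and $K_\tau/\tau$ are real.

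It follows that $K_1$ has one zero inside each gap, $K_\tau$ has one zero inside each bounded band, and neither has any other zero. In particular, **$K_1$ and $K_\tau$ are coprime.**

**Properness.** On a bounded band, $p_1/i$ is real and strictly monotone, with end values in $\pi\mathbb Z$. So $\Delta_1=\cosh p_1$ vanishes somewhere in the band and equals $\pm1$ at its ends. The same holds for $\Delta_\tau$ on each gap.

Take a sequence in $\mathcal R$ along which $\tau$ converges in $\mathbb H$. After passing to a subsequence, the roots and the pole divisors converge. Then $\Delta_1$ and $\Delta_\tau$ converge locally uniformly, so no band and no gap can shrink to a point. By Proposition 8, the limit lies in $\mathcal R$.

**Local uniqueness.** If $\gamma U=r+Bm$, put $C_\gamma=\sum_j(r_j\mathfrak a_j+m_j\mathfrak b_j)$. These cycles are locally constant on $\mathcal M_{g,n}$ near our point. By (6), $dp_\gamma$ has $\mathfrak a$-periods $-2\pi im_j$ and $\mathfrak b$-periods $2\pi ir_j$. So for any differential $\eta$ of the second kind, Riemann's bilinear relation gives
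$$\oint_{C_\gamma}\eta=-\sum\operatorname{Res}(p_\gamma\eta).$$
Computing residues, we find
$$\oint_{C_\gamma}\frac{\lambda^i\,d\lambda}y=\begin{cases}0,&0\le i<g-1,\\2\gamma,&i=g-1,\end{cases}\qquad\quad\oint_{C_\gamma}\frac{d\lambda}{(\lambda-E_\ell)y}=\frac{4K_\gamma(E_\ell)}{Q'(E_\ell)}. \tag{17}$$

Shift $\lambda$ so that $E_0=0$. The first formula in (17), for $\gamma=1$ and $\gamma=\tau$, is a system of $2g$ equations for $E_1,\dots,E_{2g}$. For $i<g$, the polynomial $(\lambda^i-E_\ell^i)/(\lambda-E_\ell)$ has degree less than $g-1$. So at a solution,
$$\frac\partial{\partial E_\ell}\oint_{C_\gamma}\frac{\lambda^id\lambda}y=\frac12\oint_{C_\gamma}\frac{\lambda^i\,d\lambda}{(\lambda-E_\ell)y}=\frac{2E_\ell^i\,K_\gamma(E_\ell)}{Q'(E_\ell)} .$$

A linear relation among the rows of this Jacobian matrix gives polynomials $R_1,R_2$ of degree less than $g$ such that $R_1K_1+R_2K_\tau$ vanishes at $E_1,\dots,E_{2g}$. This polynomial has degree less than $2g$, so it is zero. Coprimality then gives $R_1=R_2=0$.

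So the Jacobian matrix is invertible. By Proposition 8, $\mathcal M_{g,n}$ is locally the graph of a holomorphic function of $\tau$.

The conjugation $(\tau,Q)\mapsto(-\bar\tau,\overline Q)$ preserves $\mathcal M_{g,n}$ and fixes our point. Hence the graph consists of real polynomials over imaginary $\tau$, and their roots remain real and simple. Thus $\mathcal R\to i\mathbb R_{>0}$ is a proper local homeomorphism. It is therefore a trivial finite covering, and $(k,m)$ is constant on each sheet.

**Counting the sheets.** Take $\operatorname{Im}\tau$ large. For real $c$ and positive $\varepsilon$, the vector $U$ is real and $B^0$ is imaginary. By analyticity this holds for all real $(c,\varepsilon)$ in the polydisc.

So $c(\varepsilon)$ and the coordinate change (13) are real, and $w_j/\varepsilon_j>0$ at real points. Hence a solution of (12) has real simple roots exactly when all $w_j>0$. By (14), this means $r=0$. The sheets therefore correspond to the pairs $(k,m)$. Taking all $g$ together, these are the partitions of $n$.

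Finally, the quasi-momentum $p_1/i$ varies across the first $j$ bands by half its $\mathfrak b_j$-period, that is, by $\pi k_j$. So the $j$-th open gap is gap number $k_j$ of the Hill operator. ∎

In particular, on every rectangular lattice, every finite set $\{k_1,\dots,k_g\}$ is the set of open gaps of a real smooth elliptic potential. The least possible degree is $k_1+\dots+k_g$, and in that degree the spectrum is unique up to a shift.

## 8. The Hermite–Krichever covering

Takemura's product formulae for the covering $\Gamma\to X$ [Ta, Corollary 4.4 and Proposition 4.5] assume that $Q$ has simple roots and that the covering is unramified over the half-periods. He verified these hypotheses generically for $g\le3$ and for the Lamé potentials of index at most $10$. They hold in every genus.

**Corollary 10.** For every $n$ and all sufficiently large $\operatorname{Im}\tau$, every spectral curve of degree $n$ is smooth, and its Hermite–Krichever covering is unramified over the half-periods.

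*Proof.* Smoothness is part of Theorem 1. By the multiplier formula in [Ta, §2], Legendre's relation and (6), the covering is
$$P\mapsto\frac{p_\tau-\tau p_1}{2\pi i}=-m\cdot A(P)\pmod\Lambda .$$
Shift $\lambda$ as in §4. By (D), as $\operatorname{Im}\tau\to\infty$, the $2g-2$ ramification points tend to the points over the zeros of
$$\sum_j\frac{m_jk_j}{\lambda-\pi^2k_j^2}.$$
There are $g-1$ zeros, one strictly between each two consecutive numbers $\pi^2k_j^2$. At such a point, for a suitable sign,
$$e^{\pm2\pi i\,m\cdot A}\to\prod_j\Big(\frac{\sqrt\lambda-\pi k_j}{\sqrt\lambda+\pi k_j}\Big)^{m_j},\qquad\sqrt\lambda>0 .$$
The limit has modulus strictly between $0$ and $1$. So $\operatorname{Im}(m\cdot A)$ has a finite non-zero limit, and $m\cdot A\notin\frac12\Lambda$ for large $\operatorname{Im}\tau$. ∎
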